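\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\gs}{\mathtt g}
\newcommand{\ii}{{\rm i}}
\newcommand{\id}{{\rm id}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\jap}[1]{\langle #1\rangle}
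\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{\bf A short proof of the abundance\\ of almost-periodic solutions for the NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quintic nonlinear Schr\"odinger equation on the circle with a convolution potential.
Biasco, Corsi, Gentile and Procesi proved that, for most potentials of any given finite regularity,
most small Gevrey initial data produce solutions which are almost-periodic in time.
We give a short, self-contained proof of their theorem.
It consists of one Newton iteration on power series and an elementary volume estimate.
It needs no tree expansions, no counterterms and no information on the asymptotics of the frequencies.
The proof also bounds the exceptional measure by a power of the coupling constant,
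and it applies to $C^\infty$ and Gevrey potentials.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The classical KAM theorem describes the typical orbit of a nearly integrable system:
an initial datum drawn at random lies, with high probability, on an invariant torus.
For PDEs, most of KAM theory describes special orbits instead.
A statement about typical data has to involve tori of infinite dimension, and hence very bad small divisors.
It also has to be proved without a change of variables formula for the measure.
The first such statement was obtained by Biasco, Corsi, Gentile and Procesi \cite{BCGP}, for the equation
\begin{equation}\label{nls0}
\ii u_t-u_{xx}+V*u+\e|u|^4u=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
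The purpose of this paper is to prove their theorem from scratch in a few pages.

\subsection{Main results}

The main theorem of \cite{BCGP} is restated below as Theorem \ref{main}.
We deduce it from Theorem \ref{strong}, which informally reads as follows.
\begin{quote}
\emph{Fix any initial datum in a Gevrey ball, and draw the potential at random.
With probability at least $1-|\e|^{1/30}$, the solution of \eqref{nls0} is global,
Gevrey in space and time, and almost-periodic in time.}
\end{quote}
The Fourier coefficients of the potential may decay like any power, as in \cite{BCGP}, or like a stretched exponential.

\subsection{Context and background}

Almost-periodic solutions with very rapidly decaying amplitudes were constructed by Bourgain \cite{B96} and P\"oschel \cite{P02}.
Bourgain \cite{B05} then found full-dimensional Gevrey tori for \eqref{nls0}, with $V*$ a bounded Fourier multiplier;
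see \cite{CLSY} for general Gevrey exponents.
Biasco, Massetti and Procesi \cite{BMP} allowed all amplitudes in a ball,
and Corsi, Gentile and Procesi \cite{CGP} reached potentials of any finite regularity.
For equations without external parameters, infinite-dimensional tori are known to exist \cite{BGR,BP},
but are not known to be typical.

The proof in \cite{BCGP} is the only proof of Theorem \ref{main} that we know.
It imports three things from \cite{CGP}:
a counterterm theorem, proved by a renormalized tree expansion;
an asymptotic expansion of the $j$-th counterterm in powers of $1/j$, up to the order of decay of the potential;
and Lipschitz estimates and extensions for all these objects, obtained tree by tree.
A system of implicit equations then determines the amplitudes, the coefficients of the expansion and its remainder.

\subsection{Outline of the paper}

Section \ref{setup} contains the statements.
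Section \ref{series} introduces power series in the Fourier variables $z_j,\bar z_j$,
whose coefficients depend on the potential $V$ and on a sequence of amplitudes $c$.
In Section \ref{newton} we use Newton's method to conjugate \eqref{nls0} to an equation $\dot z=\ii\om z+Z(z)$,
where $Z$ vanishes on the torus $\{|z_j|=|c_j|\}$.
In Section \ref{part1} we choose $c$ to match the initial datum,
and in Section \ref{part2} we estimate the measure of the excluded potentials.
This completes the proof. Section \ref{compl} adds two corollaries.

\subsection{Methods and tools}

Three points account for the brevity of the argument.
\begin{enumerate}
\item \emph{The frequency corrections need not decay like the potential.}
It is enough that they have a small Lipschitz constant in the unweighted sup norm.
A divisor $\om\cdot\nu$ is then monotone when $V$ moves in the direction $\operatorname{sign}\nu$.
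The box of potentials is thin in that direction, but this costs little,
because the relevant $\nu$ do not involve very high modes.
Lemma \ref{slab} thus replaces the whole asymptotic analysis.
\item \emph{The Newton step is a closed formula.}
We solve directly for the conjugacy, and we use reversibility instead of the Hamiltonian structure.
No flows, compositions or expansions in the actions are needed.
\item \emph{Parameters require no separate estimates.}
The coefficients lie in a Banach algebra of Lipschitz functions, and $1/x$ is replaced by a Lipschitz function.
Every object is therefore defined and Lipschitz for all parameters.
\end{enumerate}

Most of the ingredients have a history.
The use of Cartesian variables, the concavity inequality of Lemma \ref{weight},
and the control of the two largest indices in Lemma \ref{count} go back to Bourgain \cite{B05}; see also \cite{CLSY}.
Majorant norms on weighted $\ell^\infty$ balls, and normal forms at a torus which are analytic on a whole ball, come from \cite{BMP}.
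The two-stage solution of the linearized equation is Kolmogorov's \cite{K},
and truncating and updating the frequencies at each step is Arnold's method \cite{A}.
Newton's method for a conjugacy equation is classical \cite{Ze,LGJV}, as are the use of reversibility \cite{M}
and the cutting off of the divisors (see for instance \cite{EFK}).
Moving along $\operatorname{sign}\nu$ is a standard device when there are finitely many frequencies \cite{P96}.
Finally, the idea of passing from amplitudes to initial data by a Lipschitz inversion,
and of then applying Fubini's theorem, is taken from \cite{BCGP}.
We use no result from any of these papers.

\subsection{Conclusions}

Theorem \ref{main} does not depend on the fine structure of the frequencies,
and finite regularity of the potential is not a threshold for it.
The method of \cite{CGP,BCGP} does give information that ours does not:
prescribed Bryuno frequencies, convergent expansions in $\e$, and the asymptotics of the frequencies.
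None of this enters the statement of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set up and main results}\label{setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We identify a function on $\T$ with the sequence of its Fourier coefficients.
The Cauchy problem for \eqref{nls0}, with potential $V\in\R^\Z$ and initial datum $W$, is
\begin{equation}\label{nls}
\dot u_j=\ii(j^2+V_j)u_j+\ii\e\,(|u|^4u)_j,\qquad u_j(0)=W_j,\qquad j\in\Z .
\end{equation}
A \emph{solution} on an interval $I\ni0$ is a continuous function on $\T\times I$ whose Fourier coefficients satisfy \eqref{nls}.

Fix $s>0$ and $\al\in(0,1)$, and set $\jap j=\max\{1,|j|\}$. The phase space is
\[
\gs=\Bigl\{z\in\CC^\Z:\ \|z\|_{s,\al}:=\sup_j|z_j|e^{s\jap j^\al}<\infty\Bigr\}.
\]
Its closed ball $\cB_\rho$ of radius $\rho$ is a product of discs.
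We give it the product $\mu_{2,\rho}$ of the normalized Lebesgue measures.
The potentials range in a box
\begin{equation}\label{box}
\cV=\prod_{j\in\Z}[-\ell_j,\ell_j],\qquad\text{where}\quad
e^{-A\jap j^\beta}\le\ell_j\le\tfrac14\quad\text{for some }A>0,\ 0<\beta<\al/2,
\end{equation}
with the product $\mu_1$ of the normalized Lebesgue measures.
The choice $\ell_j=\frac14\jap j^{-N}$ satisfies \eqref{box} for every $N\ge0$.
For this choice $\cV$ is the ball of radius $1/4$ of the space $\ell^{N,\infty}(\R)$ of \cite{BCGP},
and the two measures are the ones used there.

A function of time is \emph{almost-periodic} if it is a uniform limit of trigonometric polynomials.
A function $f$ of one variable is \emph{Gevrey of index $q$} if $|f^{(k)}|\le C^{k+1}k!^q$ for all $k\ge0$,
with $C$ locally uniform. Our constants will be uniform in $x$ and $t$.

\subsection{Almost-periodic solutions for most potentials and data}

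The following is \cite[Theorem 2.3]{BCGP}, with explicit measure bounds.

\begin{theorem}\label{main}
Fix $s>0$, $\al\in(0,1)$ and $N\ge3$, and let $\ell_j=\frac14\jap j^{-N}$.
There is $\e_*=\e_*(s,\al,N)\in(0,1)$ with the following property.
For $|\e|<\e_*$ there are a set $\mathcal G\subset\cV$ and, for each $V\in\mathcal G$, a set $\mathcal T_V\subset\cB_{1/2}$, with
\[
\mu_1(\mathcal G)\ge1-|\e|^{1/60},\qquad \mu_{2,1/2}(\mathcal T_V)\ge1-|\e|^{1/60},
\]
such that for $V\in\mathcal G$ and $W\in\mathcal T_V$ the problem \eqref{nls} has a unique solution $u$, and
\begin{enumerate}
\item $u$ is defined for all times;
\item for every $t$, the function $u(\cdot,t)$ belongs to $\gs$ and is Gevrey of index $1/\al$;
\item for every $x$, the function $u(x,\cdot)$ is almost-periodic and Gevrey of index $2/\al$.
\end{enumerate}
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{strong}
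Fix $s>0$, $\al\in(0,1)$ and a box \eqref{box}. There is $\e_*=\e_*(s,\al,A,\beta)\in(0,1)$ such that for $|\e|<\e_*$
there is a set $\Gamma=\Gamma(\e)\subset\cV\times\cB_{1/2}$, closed in the product topology, with the following properties.
\begin{enumerate}
\item[(a)] For $(V,W)\in\Gamma$ the problem \eqref{nls} has a unique solution.
It has properties 1--3 above, and $\|u(\cdot,t)\|_{s,\al}\le2\|W\|_{s,\al}$ for all $t$.
\item[(b)] For every $W\in\cB_{1/2}$ one has $\mu_1\{V:(V,W)\notin\Gamma\}\le|\e|^{1/30}$.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{main}, let $\mathcal T_V=\{W:(V,W)\in\Gamma\}$ and $b(V)=1-\mu_{2,1/2}(\mathcal T_V)$.
By (b) and Fubini's theorem, $\int b\,d\mu_1\le|\e|^{1/30}$.
By Markov's inequality, the set $\mathcal G=\{b\le|\e|^{1/60}\}$ has measure at least $1-|\e|^{1/60}$.

\begin{rmk}
One may take $\ell_j=\frac14e^{-\jap j^\beta}$ in Theorem \ref{strong}.
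All the potentials are then Gevrey, and in particular $C^\infty$.
This case is not reached in \cite{BCGP}; see Remark 6.3 there.
\end{rmk}

\subsection{Two complements}

The next two statements correspond to Theorems 2.9 and 2.13 of \cite{BCGP}.
They are not used in the proof of Theorem \ref{strong}.

\begin{coro}\label{full}
Fix $\e\in\R$ and radii $\rho_k>0$ with $\sum_k\rho_k^{2/15}<\infty$.
For $\mu_1$-almost every $V$, properties 1--3 hold for all data in a subset of $\cB_{\rho_k}$
whose $\mu_{2,\rho_k}$-measure tends to $1$ as $k\to\infty$.
\end{coro}

\begin{coro}\label{tori}
For $(V,W)\in\Gamma$ the solution lies on an invariant torus,
the image of a flat torus $\{|z_j|=|c_j|\ \forall j\}$ under a real-analytic diffeomorphism between open subsets of $\gs$.
There is $C=C(s,\al)$ such that this torus is a submanifold of $\gs$ whenever $\inf_j|W_j|e^{s\jap j^\al}>C|\e|^{1/2}$.
For every $W$ and almost every $V$ with $(V,W)\in\Gamma$, the orbit is dense in the torus for the product topology.
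\end{coro}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Power series with Lipschitz coefficients}\label{series}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Constants $C$ depend only on $s$ and $\al$, and in Section \ref{part2} also on $A$ and $\beta$.
Products of sequences, such as $\om z$ or $ce^{\ii\theta}$, are taken componentwise.

\subsection{Parameters, monomials and fields}

The parameters are the pairs $p=(V,c)\in\cP:=\cV\times\cB_{3/4}$, with the distance
\[
\dist(p,p')=\max\bigl\{\|V-V'\|_\infty,\ 4\|c-c'\|_{s,\al}\bigr\}.
\]
Note that the norm on $V$ carries no weight.
Let $\A$ be the Banach algebra of functions $a:\cP\to\CC$ which are continuous in the product topology and satisfy
$|a|_\A:=\sup|a|+\Lip a<\infty$.
The constants $3/4$ and $4$ are chosen so that the coordinate functions obey
\begin{equation}\label{ck}
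|c_k|_\A\le e^{-s\jap k^\al}.
\end{equation}

Write $z_k^+=z_k$ and $z_k^-=\bar z_k$.
A \emph{monomial} is a product $m=z_{j_1}^{\varsigma_1}\cdots z_{j_d}^{\varsigma_d}$ of degree $d=d(m)\ge1$, with $\varsigma_i=\pm$.
We order its factors so that $|j_1|$ is the largest of the $|j_i|$.
Let $\cM_j$ be the set of monomials with momentum $\sum_i\varsigma_ij_i=j$. For $m\in\cM_j$ we set
\[
|m|_\al=\sum_i\jap{j_i}^\al,\qquad w(m)=|m|_\al-\jap j^\al,\qquad \nu(m)=\sum_i\varsigma_i\mathbf e_{j_i}-\mathbf e_j ,
\]
where $\mathbf e_k$ are the coordinate vectors of $\Z^\Z$.
We call $w(m)$ the \emph{weight} and $\nu(m)$ the \emph{harmonic} of $m$. Thus
\begin{equation}\label{rot}
m(ze^{\ii\theta})=e^{\ii(\theta_j+\nu(m)\cdot\theta)}m(z),\qquad\theta\in\R^\Z .
\end{equation}

\begin{lemma}\label{weight}
Every monomial satisfies $w(m)\ge(1-\al)\sum_{i\ge2}\jap{j_i}^\al\ge(1-\al)(d(m)-1)$.
\end{lemma}

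\begin{proof}
Put $x_i=\jap{j_i}$. By concavity, and since $x_i\le x_1$,
\[
\jap j^\al\le\Bigl(\sum_ix_i\Bigr)^\al\le x_1^\al+\al x_1^{\al-1}\sum_{i\ge2}x_i\le x_1^\al+\al\sum_{i\ge2}x_i^\al .\qedhere
\]
\end{proof}

A \emph{field} is a sequence $F=(F_j)_{j\in\Z}$ of formal series $F_j=\sum_{m\in\cM_j}F_{j,m}\,m$ with coefficients $F_{j,m}\in\A$.
An example is $\id=(z_j)_j$.
The series $\bar F_j$ is obtained by conjugating the coefficients and exchanging $z$ with $\bar z$. We define
\begin{gather*}
(DF\cdot G)_j=\sum_k\bigl(G_k\,\partial_{z_k}F_j+\bar G_k\,\partial_{\bar z_k}F_j\bigr),\qquad [F,G]=DG\cdot F-DF\cdot G,\\
Q(F^1,\dots,F^5)_j=\sum_{j_1-j_2+j_3-j_4+j_5=j}F^1_{j_1}\bar F^2_{j_2}F^3_{j_3}\bar F^4_{j_4}F^5_{j_5},\qquad Q(F)=Q(F,\dots,F).
\end{gather*}
The derivative $D$ acts on $z,\bar z$ only, never on the parameters.
These operations are multilinear over $\R$ and produce fields.
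Each coefficient of the result is a \emph{finite} sum, because a monomial has finitely many factorizations
and the momenta of the factors determine the summation indices.
The usual rules of calculus therefore hold as formal identities, with no assumption of convergence.

A field is \emph{real}, or \emph{imaginary}, if all its coefficients take real, or purely imaginary, values.
The operation $Q$ preserves real fields.
The field $DF\cdot G$ is real if $F$ and $G$ are real, and it is imaginary if one of them is real and the other is imaginary.
This is the form in which we use reversibility.

\subsection{Majorant norms}

For $r>0$ we set
\[
\|F\|_r=\sup_j\sum_{m\in\cM_j}|F_{j,m}|_\A\,e^{-rw(m)},\qquad
\|F\|'_r=\sup_j\sum_{m\in\cM_j}d(m)\,|F_{j,m}|_\A\,e^{-rw(m)} .
\]
Both norms are complete and, since $w\ge0$, non-increasing in $r$. Moreover $\|F\|_r\le\|F\|'_r$ and $\|\id\|'_r=1$.

\begin{lemma}\label{norms}
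For $r\ge s/4$ and $0<\s\le1$ one has
\[
\|F\|'_{r+\s}\le\frac C\s\|F\|_r,\qquad
\|DF\cdot G\|_r\le\|F\|'_r\|G\|_r,\qquad
\|Q(F^1,\dots,F^5)\|_r\le C\prod_{i=1}^5\|F^i\|_r .
\]
In particular $\|[F,G]\|_{r+\s}\le C\s^{-1}\|F\|_r\|G\|_r$.
\end{lemma}

\begin{proof}
Lemma \ref{weight} gives $d(m)e^{-\s w(m)}\le C/\s$, which is the first bound.

For a scalar series $\phi=\sum\phi_mm$ put $|\phi|_r=\sum|\phi_m|_\A e^{-r|m|_\al}$.
This norm is submultiplicative, and $\|G\|_r$ is the least constant such that
$|G_k|_r\le\|G\|_re^{-r\jap k^\al}=\|G\|_r|z_k|_r$ for all $k$.
So replacing one of the $d(m)$ factors $z_k$ or $\bar z_k$ of $m$ by $G_k$ or $\bar G_k$ multiplies its norm by at most $\|G\|_r$.
This is the second bound.

For the third bound it suffices to estimate $\sum\exp\bigl(r\jap j^\al-r\sum_i\jap{j_i}^\al\bigr)$,
summed over $j_1-j_2+j_3-j_4+j_5=j$.
The largest index can occupy five positions, and it is determined by the other four.
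By Lemma \ref{weight} the sum is at most $5\bigl(\sum_ke^{-r(1-\al)\jap k^\al}\bigr)^4\le C$.
\end{proof}

We call a field \emph{convergent} if $\|F\|_r<\infty$ for some $r<s$. By Lemma \ref{norms}, our operations preserve convergence.
Since $|m(z)|\le\|z\|_{s,\al}^{d(m)}e^{-s|m|_\al}$, a convergent field defines, for each parameter, a map $\cB_1\to\gs$ with
\begin{equation}\label{eval}
\|F(z)\|_{s,\al}\le\|F\|_s\,\|z\|_{s,\al}.
\end{equation}
In the open unit ball this map is real-analytic and can be differentiated term by term.
By absolute convergence, the formal operations agree there with the pointwise ones.
Substituting the parameter $c$ for $z$ and using \eqref{ck}, we also get $F_j(ce^{\ii\theta})\in\A$ for each $\theta\in\R^\Z$, with
\begin{equation}\label{evalA}
|F_j(ce^{\ii\theta})|_\A\le\|F\|_s\,e^{-s\jap j^\al}.
\end{equation}

\subsection{Tangent and flat fields}

Let
\[
\T_c=\{ce^{\ii\theta}:\theta\in\R^\Z\},\qquad T_z=\{\xi\in\gs:\ \re(\bar z_k\xi_k)=0\ \text{ for all }k\}.
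\]
We say that a relation holds \emph{on the torus} if it holds for every parameter $(V,c)$ with all $c_k\ne0$, at every $z\in\T_c$.
A convergent field $F$ is called
\begin{itemize}
\item \emph{tangent} if $F(z)\in T_z$ on the torus;
\item \emph{flat} if $F(z)=0$ and $DF(z)\cdot\xi\in T_z$ for all $\xi\in\gs$, on the torus.
\end{itemize}
Equivalently, $F$ is flat if $F$ and the differentials of all the functions $\re(\bar z_kF_k)$ vanish on the torus.
Flat fields form a real vector space.

\begin{lemma}\label{flat}
Let $Z$ be flat and let $F$ be convergent.
\begin{enumerate}
\item[(i)] The field $[Z,F]$ is tangent.
\item[(ii)] If $F$ is tangent, then $[Z,F]$ is flat.
\item[(iii)] Let $(\mu_\nu)$ be a bounded family in $\A$ with $\mu_{-\nu}=\overline{\mu_\nu}$.
If $F$ is tangent, then so is the field with coefficients $\mu_{\nu(m)}F_{j,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a parameter with all $c_k\neq0$.
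If a power series $\phi$ converges absolutely in the open unit ball and vanishes on $\T_c$, then
\begin{equation}\label{tang}
D\phi(z)\cdot\xi=0\qquad\text{for }z\in\T_c,\ \xi\in T_z .
\end{equation}
Indeed $\xi_k=\ii t_kz_k$ with $t_k$ real, so the $k$-th term of the sum defining $D\phi(z)\cdot\xi$ is
$t_k\partial_{\theta_k}\phi(ze^{\ii\theta})|_{\theta=0}=0$.

(i) On $\T_c$ we have $[Z,F]=-DZ\cdot F$, which lies in $T_z$.

(ii) On $\T_c$ we have $[Z,F]=-DZ\cdot F=0$, by \eqref{tang} applied to the components of $Z$.
Put $\phi=\re(\bar z_kF_k)$ and $\psi=\re(\bar z_kZ_k)$, so that $\phi$ and $D\psi$ vanish on $\T_c$.
We have identically $\re(\bar z_k[Z,F]_k)=D\phi\cdot Z-D\psi\cdot F$.
The derivative of this function in a direction $\xi\in\gs$ is
\[
D^2\phi(\xi,Z)+D\phi\cdot(DZ\cdot\xi)-D^2\psi(\xi,F)-D\psi\cdot(DF\cdot\xi).
\]
On $\T_c$, the first and last terms vanish because $Z=0$ and $D\psi=0$.
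The second vanishes by \eqref{tang} applied to $\phi$, and the third by \eqref{tang} applied to $z\mapsto D\psi(z)\cdot\xi$.

(iii) By \eqref{rot}, the value of $\bar z_kF_k$ at $z=ce^{\ii\theta}$ is an absolutely convergent Fourier series
$\sum_\nu a_\nu e^{\ii\nu\cdot\theta}$, in which $a_\nu$ collects the monomials with harmonic $\nu$.
Its real part vanishes identically if and only if $a_\nu+\overline{a_{-\nu}}=0$ for all $\nu$.
This condition is preserved when $a_\nu$ is replaced by $\mu_\nu a_\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A conjugacy theorem}\label{newton}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Assume $|\e|\le1$. Put $\Omega_j=j^2+V_j$ and $X(U)=\ii\Omega U+\ii\e Q(U)$,
so that the equation in \eqref{nls} reads $\dot u=X(u)$.
We look for a field $U$, frequencies $\om$ and a flat field $Z$ for which the defect
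\[
\cE(U,\om,Z):=X(U)-DU\cdot(\ii\om z+Z)
\]
vanishes. Then $U$ maps the rotations $ze^{\ii\om t}$ on $\T_c$ to solutions.

\subsection{The Newton step}

To a small number $\eta>0$, the size of the current error, we attach
\begin{equation}\label{scales}
L=\log(1/\eta),\qquad \s=(\log L)^{-2},\qquad K=L/\s,\qquad \de=\eta^{1/20}.
\end{equation}
The harmonics treated in the step are those in the symmetric set
\[
\Lambda_K=\{\pm\nu(m):\ w(m)\le K\}\setminus\{0\}.
\]
By Lemma \ref{weight}, $\|\nu\|_1\le CK$ for $\nu\in\Lambda_K$.

A \emph{state} $(U,\om,Z,E)$ consists of a real field $U$, a sequence of real-valued $\om_j\in\A$,
an imaginary flat field $Z$, and an imaginary field $E$.
It is \emph{exact} at a parameter $p$ if $E=\cE(U,\om,Z)$ at $p$.
For a sequence $\lambda$ in $\A$ we write $|\lambda|_\A=\sup_j|\lambda_j|_\A$.

\begin{lemma}\label{step}
Let $\eta$ be small enough, depending only on $s$ and $\al$, and let $s/4\le r<r_+:=r+2\s\le s/2$.
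Suppose that a state satisfies
\[
\|U-\id\|'_r,\ \ |\om-\Omega|_\A,\ \ \|Z\|_r\ \le\tfrac12,\qquad\|E\|_r\le\eta .
\]
Then there is a state $(U_+,\om_+,Z_+,E_+)$ with
\[
\|U_+-U\|'_{r_+},\ \ |\om_+-\om|_\A,\ \ \|Z_+-Z\|_{r_+}\ \le\eta^{1/2},\qquad\|E_+\|_{r_+}\le\eta^{3/2},
\]
which is exact at every parameter at which the old state is exact and
\begin{equation}\label{NR}
|\om\cdot\nu|\ge\de\qquad\text{for all }\nu\in\Lambda_K .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction.}
Let $\chi(x)=x/\max\{x^2,\de^2\}$. This function is odd, equals $1/x$ for $|x|\ge\de$,
and satisfies $|\chi|\le\de^{-1}$ and $\Lip\chi\le\de^{-2}$.
Let $J$ be the operator which multiplies the terms with harmonic $\nu$ by $-\ii\chi(\om\cdot\nu)$ if $\nu\in\Lambda_K$, and by $0$ otherwise.
It maps imaginary fields to real fields. Since $\Lip(\om\cdot\nu)\le\frac32\|\nu\|_1$, for every $\rho>0$ we have
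\begin{equation}\label{J}
\|JF\|_\rho\le CK\de^{-2}\|F\|_\rho .
\end{equation}

Since $\|U-\id\|'_r\le1/2$, a Neumann series gives an imaginary field $g$ with $DU\cdot g=E$ and $\|g\|_r\le2\eta$. Define
\[
f=g-[Z,Jg],\qquad h=Jf,\qquad v=DU\cdot h,\qquad M=f^0+\bigl[Z,J[Z,Jg]\bigr].
\]
Here $f^0$ is the part of $f$ with harmonic $0$. We also write $f^>$ for the part of $f$ with harmonics outside $\Lambda_K\cup\{0\}$.
The fields $h,v$ are real, and $f,M$ are imaginary.

A monomial of $\cM_j$ with harmonic $0$ is $z_j$ times a product of factors $|z_k|^2$.
Hence $f^0_j=\ii z_j\phi_j(z)$, where $\phi_j$ is a series in the $|z_k|^2$ with real coefficients.
Put $\lambda_j=\phi_j(c)$. By \eqref{ck}, $|\lambda|_\A\le\|f\|_s$. The new state is
\begin{gather*}
U_+=U+v,\qquad \om_+=\om+\lambda,\qquad Z_+=Z+M-\ii\lambda z,\\
E_+=DU\cdot f^>+DE\cdot h-Dv\cdot M+R,
\end{gather*}
where $R=X(U+v)-X(U)-X'(U)v$ is the sum of the terms of $\ii\e Q(U+v)$ which contain $v$ at least twice.

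The fields $Z_+$ and $E_+$ are imaginary.
The field $f^0-\ii\lambda z$ is flat: it vanishes on $\T_c$, and $\re\bigl(\bar z_j\cdot\ii z_j(\phi_j-\lambda_j)\bigr)$ is identically zero.
The field $[Z,J[Z,Jg]]$ is flat by parts (i), (iii) and (ii) of Lemma \ref{flat}, applied in this order.
So $Z_+$ is flat.

\smallskip
\emph{Exactness.}
Fix a parameter at which the old state is exact and \eqref{NR} holds.
Put $Y=\ii\om z+Z$, so that $\ii\om_+z+Z_+=Y+M$.
The operator $[\ii\om z,\cdot\,]$ multiplies the terms with harmonic $\nu$ by $\ii\om\cdot\nu$.
Hence $[\ii\om z,h]=f-f^0-f^>$. Adding $[Z,h]=[Z,Jg]-[Z,J[Z,Jg]]$, we get
\begin{equation}\label{homol}
[Y,h]+M=g-f^> .
\end{equation}
Next we differentiate the identity $E=X(U)-DU\cdot Y$ along $h$.
Since $Dv\cdot Y-D(DU\cdot Y)\cdot h=DU\cdot[Y,h]$, the result is
\[
X'(U)v-Dv\cdot Y=DE\cdot h-DU\cdot[Y,h].
\]
Therefore
\begin{align*}
\cE(U_+,\om_+,Z_+)&=E+\bigl(X'(U)v-Dv\cdot Y\bigr)-DU\cdot M-Dv\cdot M+R\\
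&=DU\cdot\bigl(g-[Y,h]-M\bigr)+DE\cdot h-Dv\cdot M+R,
\end{align*}
and this equals $E_+$ by \eqref{homol}.

\smallskip
\emph{Estimates.}
Write $a\lesssim b$ for $a\le CK^Cb$, and note that $\s^{-1}\le K$.
Lemma \ref{norms} and \eqref{J} give, in turn,
\[
\|f\|_{r+\s},\ |\lambda|_\A\lesssim\eta\de^{-2},\qquad
\|h\|_{r+\s},\ \|v\|_{r+\s}\lesssim\eta\de^{-4},\qquad
\|v\|'_{r_+},\ \|M\|_{r_+}\lesssim\eta\de^{-4}.
\]
Every monomial of $f^>$ has weight larger than $K$, and $e^{-\s K}=\eta$.
So $\|f^>\|_{r_+}\le\eta\|f\|_{r+\s}$.
In the norm $\|\cdot\|_{r_+}$, the four terms of $E_+$ are thus
$\lesssim\eta^2\de^{-2}$, $\eta^2\de^{-4}$, $\eta^2\de^{-8}$ and $\eta^2\de^{-8}$, respectively.
Now $\eta\de^{-4}=\eta^{4/5}$ and $\eta^2\de^{-8}=\eta^{8/5}$,
while $K$ grows more slowly than any power of $1/\eta$. The claimed bounds follow for $\eta$ small.
\end{proof}

\subsection{The iteration}

Let $\e\ne0$. Put $\eta_0=|\e|\,\|Q(\id)\|_{s/4}\le C|\e|$ and $\eta_{n+1}=\eta_n^{3/2}$.
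Let $L_n,\s_n,K_n,\de_n$ be attached to $\eta_n$ by \eqref{scales}.

\begin{prop}\label{kam}
For $\e\neq0$ small enough there are a field $U$ and sequences $\om$ and $\om^n$ $(n\ge0)$ of real-valued elements of $\A$, with
\begin{equation}\label{bounds}
\|U-\id\|'_{s/2},\ \ |\om-\Omega|_\A,\ \ |\om^n-\Omega|_\A\ \le2\eta_0^{1/2}\le\tfrac18,
\end{equation}
such that the following holds. Call a parameter \emph{good} if
\[
|\om^n\cdot\nu|\ge\de_n\qquad\text{for all }n\ge0\text{ and }\nu\in\Lambda_{K_n}.
\]
If $(V,c)$ is good and $z\in\T_c$, then $u(t)=U(ze^{\ii\om t})$ satisfies $\dot u_j=X(u)_j$ for all $j\in\Z$ and $t\in\R$.
\end{prop}

\begin{proof}
We have $\s_n=(\log L_0+n\log\frac32)^{-2}$.
So, for $\e$ small, $\sum2\s_n\le s/4$ and $\sum\eta_n^{1/2}\le2\eta_0^{1/2}\le1/8$.
Start from $r_0=s/4$ and the state $(\id,\Omega,0,\ii\e Q(\id))$, which is exact at all parameters.
Lemma \ref{step} then applies indefinitely. It yields states $(U^n,\om^n,Z^n,E^n)$ which are exact at every good parameter.
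In the norms of that lemma with $r=s/2$, they converge to a limit $(U,\om,Z,0)$, and \eqref{bounds} holds.

Since each $Z^n$ is flat, $Z_j(ce^{\ii\theta})=0$ at all parameters for which no $c_k$ is zero.
These parameters are dense, and $Z_j(ce^{\ii\theta})\in\A$ is continuous.
So $Z$ vanishes on $\T_c$ for every parameter.

Fix a good parameter. Each coefficient of $\cE$ is a polynomial in finitely many coefficients of its arguments and their conjugates.
Hence $\cE(U,\om,Z)=0$, that is,
\[
\sum_{m\in\cM_j}\ii\bigl(\om_j+\om\cdot\nu(m)\bigr)U_{j,m}\,m=\ii\Omega_jU_j+\ii\e Q(U)_j-(DU\cdot Z)_j .
\]
The series on the right converges absolutely on $\cB_1$, and therefore so does the series on the left.
By \eqref{rot}, the left side evaluated at $ze^{\ii\om t}$ is then the time derivative of $U_j(ze^{\ii\om t})$.
At the same point the right side equals $X(u(t))_j$, because $Z$ vanishes on $\T_c$.
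\end{proof}

For $\e=0$ we take $U=\id$ and $\om=\Omega$, and we call every parameter good.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost-periodic solutions: proof of Theorem \ref{strong}(a)}\label{part1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Matching the initial datum}

For $p=(V,c)\in\cP$ let $\varphi(p)=U(c)-c$, where the coefficients of $U$ are evaluated at $p$.
By \eqref{evalA} and \eqref{bounds},
\[
\|\varphi(p)\|_{s,\al}\le\tfrac18,\qquad\|\varphi(p)-\varphi(p')\|_{s,\al}\le\tfrac18\dist(p,p').
\]
So for $(V,W)\in\cV\times\cB_{1/2}$ the map $c\mapsto W-\varphi(V,c)$ sends $\cB_{3/4}$ into itself and is a contraction with constant $1/2$.
Let $c(V,W)$ be its fixed point, and put $p(V,W)=(V,c(V,W))$. At this parameter $U(c)=W$.

The Picard iterates starting from $0$ are continuous functions of $(V,W)$ in the product topology, and they converge uniformly.
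Hence $p(V,W)$ is continuous in that topology, and the set
\[
\Gamma:=\{(V,W)\in\cV\times\cB_{1/2}:\ p(V,W)\text{ is good}\}
\]
is closed. For later use, let $p=p(V,W)$ and $p'=p(V',W)$, with the same $W$.
The fixed point equation gives $4\|c-c'\|_{s,\al}\le\frac12\dist(p,p')$, and therefore
\begin{equation}\label{iso}
\dist\bigl(p(V,W),p(V',W)\bigr)=\|V-V'\|_\infty .
\end{equation}

\subsection{Regularity and uniqueness}

Let $(V,W)\in\Gamma$, and evaluate everything at $p(V,W)$.
By Proposition \ref{kam}, $u(t)=U(ce^{\ii\om t})$ solves \eqref{nls} for all times.
By \eqref{eval} applied to $U-\id$,
\[
\|u(t)\|_{s,\al}\le\tfrac98\|c\|_{s,\al}\le\tfrac97\|W\|_{s,\al}.
\]
As a function of $x$ and $t$, this solution is
\[
u(x,t)=\sum_j\sum_{m\in\cM_j}a_m\,e^{\ii(jx+\om(m)t)},\qquad a_m=U_{j,m}\,m(c),\qquad\om(m)=\sum_i\varsigma_i\om_{j_i}.
\]
Since $|m(c)|\le e^{-s|m|_\al}$, we have
\begin{equation}\label{summable}
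\sum_j\sum_{m\in\cM_j}|a_m|\,e^{s|m|_\al/2}\le\|U\|_{s/2}\sum_je^{-s\jap j^\al/2}<\infty .
\end{equation}
The series thus converges uniformly, so $u$ is continuous and is almost-periodic in $t$.

From $\sum_i\jap{j_i}\le|m|_\al^{1/\al}$ and $|\om_k|\le2\jap k^2$ we get
$|j|\le|m|_\al^{1/\al}$ and $|\om(m)|\le2|m|_\al^{2/\al}$.
For $y,q>0$, the inequality $(sy/2q)^k\le k!\,e^{sy/2q}$ gives $y^{qk}\le(2q/s)^{qk}k!^q\,e^{sy/2}$.
We use this with $y=|m|_\al$ and $q=1/\al$ or $q=2/\al$. Differentiating term by term and applying \eqref{summable}, we find
\[
\sup_{x,t}|\partial_x^ku|\le C^{k+1}k!^{1/\al},\qquad\sup_{x,t}|\partial_t^ku|\le C^{k+1}k!^{2/\al}.
\]

Finally, let $\tilde u$ be another solution. On a compact time interval both solutions are bounded, and the linear flow is unitary on $L^2$.
Duhamel's formula gives
\[
\|u(t)-\tilde u(t)\|_{L^2}\le{\rm const}\,\Bigl|\int_0^t\|u(\tau)-\tilde u(\tau)\|_{L^2}\,d\tau\Bigr|,
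\]
so $\tilde u=u$ by Gronwall's lemma. This proves part (a).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measure estimates: proof of Theorem \ref{strong}(b)}\label{part2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The measure of one resonance}

\begin{lemma}\label{slab}
Let $\om:\cV\to\R^\Z$ be continuous in the product topology.
Suppose that each function $V\mapsto\om_j(V)-V_j$ is $\frac12$-Lipschitz for the norm $\|\cdot\|_\infty$.
Then, for every finitely supported $\nu\in\Z^\Z\setminus\{0\}$ and every $\de>0$,
\[
\mu_1\{V:\ |\om(V)\cdot\nu|<\de\}\le2\de\sum_{j\in\supp\nu}\ell_j^{-1}.
\]
\end{lemma}

\begin{proof}
Let $S=\supp\nu$. By Fubini's theorem we may freeze the $V_j$ with $j\notin S$,
and work in the finite-dimensional box $B=\prod_{j\in S}[-\ell_j,\ell_j]$.
Let $\xi_j=\operatorname{sign}\nu_j$ for $j\in S$. If $t\ge0$ and both $V$ and $V+t\xi$ lie in $B$, then
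\[
\bigl(\om(V+t\xi)-\om(V)\bigr)\cdot\nu\ge t\|\nu\|_1-\tfrac t2\|\nu\|_1\ge\tfrac t2 .
\]
So on each line $V^0+t\xi$, the resonant points correspond to a set of $t$ of diameter at most $4\de$.

Every point of $B$ has the form $V^0+t\xi$ with $V^0$ on one of the faces $\{V_j=-\xi_j\ell_j\}$, $j\in S$.
The $j$-th face has area $\operatorname{vol}(B)/(2\ell_j)$, and for each face the map $(V^0,t)\mapsto V^0+t\xi$ has Jacobian $\pm1$.
Hence the resonant set has volume at most $4\de\sum_{j\in S}\operatorname{vol}(B)/(2\ell_j)$.
\end{proof}

\subsection{The number of resonances}

Let $\cR_K$ be the set of those $\nu\in\Lambda_K$ for which $|\om\cdot\nu|\le1$ for at least one $\om\in\R^\Z$ with $\sup_k|\om_k-k^2|\le1$.

\begin{lemma}\label{count}
Let $K\ge2$. Every $\nu\in\cR_K$ is supported in $\{|k|\le CK^{2/\al}\}$, and
\[
\#\cR_K\le\exp\bigl(CK^{1/(1+\al)}\log K\bigr).
\]
\end{lemma}

\begin{proof}
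Let $\nu=\pm\nu(m)\in\cR_K$, with $m\in\cM_j$ and $w(m)\le K$. Put $H=(K/(1-\al))^{1/\al}$. By Lemma \ref{weight},
\[
\sum_{i\ge2}\jap{j_i}^\al\le H^\al,\qquad\text{and hence}\qquad\sum_{i\ge2}\jap{j_i}\le H,\qquad\sum_{i\ge2}\jap{j_i}^2\le H^2 .
\]
It remains to locate the term $\varsigma_1\mathbf e_{j_1}-\mathbf e_j$ of $\nu(m)$.
From $|\om\cdot\nu|\le1$ we get $|\varsigma_1j_1^2-j^2|\le3+2H^2\le5H^2$. There are three cases.
\begin{itemize}
\item If $\varsigma_1=-$ or $|j_1|\ne|j|$, then $|j_1|+|j|\le|\varsigma_1j_1^2-j^2|\le5H^2$.
\item If $\varsigma_1=+$ and $j_1=-j$, then $2|j|=|\sum_{i\ge2}\varsigma_ij_i|\le H$.
\item If $\varsigma_1=+$ and $j_1=j$, then the term is zero.
\end{itemize}
In all cases $\nu$ is supported in $\{|k|\le5H^2\}$.

Let $n=K^{1/(1+\al)}$. At most $H^\al/n^\al\le Cn$ of the indices $j_2,\dots,j_d$ exceed $n$ in modulus.
So $\nu$ has at most $Cn+(2n+1)+2\le Cn$ nonzero entries.
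Each of them has at most $CK^{2/\al}$ possible positions and $CK$ possible values. The bound on $\#\cR_K$ follows.
\end{proof}

\subsection{End of the proof}

There is nothing to prove if $\e=0$. Let $\e\ne0$ and fix $W\in\cB_{1/2}$.
By \eqref{bounds} and \eqref{iso}, each map $V\mapsto\om^n(p(V,W))$ satisfies the hypotheses of Lemma \ref{slab}, and $|\om^n_k-k^2|\le1$.
If $(V,W)\notin\Gamma$, then $|\om^n\cdot\nu|<\de_n$ for some $n$ and some $\nu\in\Lambda_{K_n}$, and this $\nu$ belongs to $\cR_{K_n}$.

Fix $\kappa$ with $\max\{1/(1+\al),\,2\beta/\al\}<\kappa<1$.
By Lemma \ref{count} and \eqref{box}, both $\#\cR_K$ and the sums $\sum_{j\in\supp\nu}\ell_j^{-1}$, for $\nu\in\cR_K$,
are at most $\exp(CK^\kappa)$. Lemma \ref{slab} now gives
\[
\mu_1\{V:(V,W)\notin\Gamma\}\le\sum_{n\ge0}\de_n\exp(CK_n^\kappa).
\]
Since $K_n=L_n(\log L_n)^2$ and $\kappa<1$, for $\e$ small we have $CK_n^\kappa\le L_n/100$ for all $n$.
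The $n$-th term is then at most $\eta_n^{1/20-1/100}=\eta_n^{1/25}$.
For $\e$ small, the sum is at most $2\eta_0^{1/25}\le|\e|^{1/30}$.
This proves Theorem \ref{strong}, and with it Theorem \ref{main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed potentials and invariant tori}\label{compl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary \ref{full}]
The substitution $u=2\rho_k\tilde u$ turns data in $\cB_{\rho_k}$ into data in $\cB_{1/2}$, preserves the normalized measures,
and replaces $\e$ by $\e_k=(2\rho_k)^4\e$. Discarding finitely many $k$, we may assume $|\e_k|<\e_*$.
Let $b_k(V)=\mu_{2,1/2}\{W:(V,W)\notin\Gamma(\e_k)\}$.
Then $\int\sum_kb_k\,d\mu_1\le\sum_k|\e_k|^{1/30}<\infty$. So $b_k(V)\to0$ for almost every $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tori}]
Fix the parameter $p(V,W)$. By \eqref{bounds}, the derivative of $U-\id$ has norm at most $1/8$ in the open unit ball of $\gs$.
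So $U$ is a real-analytic diffeomorphism of that ball onto an open set.
The set $U(\T_c)$ contains $W$, and it is invariant by Proposition \ref{kam}.

By \eqref{eval} and \eqref{bounds}, $\|c-W\|_{s,\al}\le C|\e|^{1/2}$.
Under the stated lower bound on $W$ we therefore have $\inf_j|c_j|e^{s\jap j^\al}>0$.
For $z\in\T_c$, the map $\zeta\mapsto ze^\zeta$ is then an analytic chart from a neighbourhood of $0$ in $\ell^\infty(\CC)$
onto a neighbourhood of $z$ in $\gs$. In this chart $\T_c$ is $\{\re\zeta=0\}$.
So $\T_c$ is a submanifold, and so is $U(\T_c)$.

Finally, fix $W$, apply Lemma \ref{slab} to $V\mapsto\om(p(V,W))$, and let $\de\to0$.
There are countably many $\nu$, so the $\om_j$ are rationally independent for almost every $V$.
By Kronecker's theorem, $\{ce^{\ii\om t}:t\in\R\}$ is then dense in $\T_c$ for the product topology.
The map $U$ is continuous for that topology, since its components are uniform limits of polynomials.
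Hence the orbit is dense in $U(\T_c)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A} V.I.~Arnold,
\emph{Proof of a theorem of A.N.~Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian},
Russian Math. Surveys \textbf{18} (1963), no.~5, 9--36.

\bibitem{BGR} J.~Bernier, B.~Gr\'ebert, T.~Robert,
\emph{Infinite dimensional invariant tori for nonlinear Schr\"odinger equations}, arXiv:2412.11845.

\bibitem{BP} J.~Bernier, M.~Procesi,
\emph{Lagrangian invariant tori for completely resonant nonlinear Schr\"odinger equations}, arXiv:2610.26044.

\bibitem{BCGP} L.~Biasco, L.~Corsi, G.~Gentile, M.~Procesi,
\emph{Asymptotically full measure sets of almost-periodic solutions for the NLS equation}, arXiv:2412.02648.

\bibitem{BMP} L.~Biasco, J.E.~Massetti, M.~Procesi,
\emph{Almost periodic invariant tori for the NLS on the circle},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 711--758.

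\bibitem{B96} J.~Bourgain,
\emph{Construction of approximative and almost periodic solutions of perturbed linear Schr\"odinger and wave equations},
Geom. Funct. Anal. \textbf{6} (1996), 201--230.

\bibitem{B05} J.~Bourgain,
\emph{On invariant tori of full dimension for 1D periodic NLS}, J. Funct. Anal. \textbf{229} (2005), 62--94.

\bibitem{CLSY} H.~Cong, J.~Liu, Y.~Shi, X.~Yuan,
\emph{The stability of full dimensional KAM tori for nonlinear Schr\"odinger equation},
J. Differential Equations \textbf{264} (2018), 4504--4563.

\bibitem{CGP} L.~Corsi, G.~Gentile, M.~Procesi,
\emph{Almost-periodic solutions to the NLS equation with smooth convolution potentials}, arXiv:2309.14276.

\bibitem{EFK} L.H.~Eliasson, B.~Fayad, R.~Krikorian,
\emph{KAM-tori near an analytic elliptic fixed point}, Regul. Chaotic Dyn. \textbf{18} (2013), 801--831.

\bibitem{K} A.N.~Kolmogorov,
\emph{On conservation of conditionally periodic motions for a small change in Hamilton's function},
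Dokl. Akad. Nauk SSSR \textbf{98} (1954), 527--530.

\bibitem{LGJV} R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba, J.~Villanueva,
\emph{KAM theory without action-angle variables}, Nonlinearity \textbf{18} (2005), 855--895.

\bibitem{M} J.~Moser,
\emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. \textbf{169} (1967), 136--176.

\bibitem{P96} J.~P\"oschel,
\emph{A KAM-theorem for some nonlinear partial differential equations},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 119--148.

\bibitem{P02} J.~P\"oschel,
\emph{On the construction of almost periodic solutions for a nonlinear Schr\"odinger equation},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 1537--1549.

\bibitem{Ze} E.~Zehnder,
\emph{Generalized implicit function theorems with applications to some small divisor problems, I},
Comm. Pure Appl. Math. \textbf{28} (1975), 91--140.

\end{thebibliography}

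\end{document}
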